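\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\newcommand\C{{\mathbb C}} \newcommand\R{{\mathbb R}}
\newcommand\e{\varepsilon}
\newcommand\fm{{\mathfrak m}} \newcommand\fq{{\mathfrak q}}
\newcommand\degf{{\mathfrak D}} \newcommand\mc{{\mathcal M}}
\newcommand\mv[1]{\left\langle #1\right\rangle}
\newcommand\secref[1]{\S\ref{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Multiplicity estimates through one weighted blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

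\begin{abstract}
  Binyamini proved that the order of vanishing of a polynomial along
  the trajectories of a polynomial vector field is controlled by
  algebraic cycles of bounded degrees. His theorem sharpens the
  estimates of Gabrielov and Nesterenko, and its proof uses Morse
  theory on Milnor fibers.

  We give a short algebraic proof, both for degrees and for Newton
  polytopes. Our cycles come from the level sets of certain ratios of
  consecutive derivatives of the polynomial, and their multiplicities
  are read off from one weighted blow-up. The argument also lowers the
  factor $2^n$ in the degree bounds to $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be the affine space $\C^n$ or the torus $(\C^*)^n$, and let $R$
be its ring of polynomials or Laurent polynomials, respectively. Fix a
nonzero function and a nonzero vector field,
\begin{equation}
  P\in R,\qquad V=\sum_{j=1}^n Q_j\frac{\partial}{\partial x_j},
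  \quad Q_j\in R.
\end{equation}
If $V(p)\ne0$, we write $\mult_p^VP$ for the order at $p$ of the
restriction of $P$ to the trajectory of $V$ through $p$. We call $p$
\emph{admissible} if $V(p)\neq0$ and this order is finite. The problem
is to bound $\mult_p^VP$ at admissible points, and to describe how
rarely large values occur. When $M=\C^n$ we let $d,\delta\ge1$ be upper
bounds for $\deg P$ and for the degrees of the $Q_j$.

\subsection{Historical sketch}

In transcendental number theory, Brownawell and Masser~\cite{bm} and
Nesterenko~\cite{nesterenko} studied this problem by commutative
algebra and elimination. Nesterenko's bound has the optimal order $d^n$
and extends to sums over many points, but its constant is doubly
exponential in $n$.

In control theory the problem arose from Risler's work on the degree of
nonholonomy~\cite{risler}; see also~\cite{gab95,gjr}.
Gabrielov~\cite{gab99} expressed $\mult_p^VP$ as a sum of Euler
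characteristics of Milnor fibers. He deduced a bound which is singly
exponential in $n$ and has order $d^{2n}$.

Binyamini~\cite{morse} obtained the advantages of both estimates, and
later gave two further treatments. The one in~\cite{pfaff} goes through
Pfaffian intersections; it still rests on Milnor fibers and has larger
constants. The one in~\cite{cycles} combines a Rolle lemma for cycles
with estimates for Hilbert functions, and also applies at singular
points of $V$. It takes the one-point bound of~\cite{morse} as an
input, and replaces $d$ by $d$ plus a constant exponential in $n$. An
archimedean version of Nesterenko's method appears in~\cite{bs}.

\subsection{The estimate of Binyamini}

For an effective cycle $Z=\sum n_W[W]$ put
$\degf_Z(p)=\sum_{W\ni p}n_W\deg W$. The Newton polytopes
$\Delta(P),\Delta(V)$, the simplex $\Delta_x$ and the
quermassintegrals $W_k$ are recalled in~\secref{sec:bkk}.

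\begin{Thm*}[{\cite[Theorem 7, Propositions 20 and 21]{morse}}]
  Assume that $d\ge n-1$ if $M=\C^n$, and that $\Delta(P)$ contains a
  translate of $(n-1)\Delta_x$ if $M=(\C^*)^n$. Then there are
  effective $k$-cycles $\mc^k$, $0\le k<n$, such that at every
  admissible point
  \begin{equation}\label{eq:bin}
    \mult_p^VP\le\sum_{k=0}^{n-1}\degf_{\mc^k}(p).
  \end{equation}
  In the two cases respectively, their degrees satisfy
  \begin{equation}\label{eq:bin-deg}
    \begin{aligned}
      \deg\mc^k&<2^n\,(d+(n-k-1)(\delta-1))^{n-k},\\
      \deg\mc^k&<2^n\,n!\,W_k(\Delta(P)+(n-k-1)\Delta(V)+\Delta_x).
    \end{aligned}
  \end{equation}
\end{Thm*}

The proof in~\cite{morse} deforms $P$ and applies Gabrielov's formula.
It then bounds the Betti numbers of the Milnor fibers by means of
L\^e's attaching theorem, Thom stratifications and polar varieties.

\subsection{Overview of this paper}

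We prove this theorem in a stronger form, without deformations or
topology. Write $\mult_pZ$ for the multiplicity of a cycle $Z$ at $p$.
The next two statements follow from Theorem~\ref{thm:uniform} and
Proposition~\ref{prop:degree}.

\begin{Cor}\label{cor:affine}
  Let $M=\C^n$. There are effective cycles $Z_r$ of codimension
  $r=1,\dots,n$ such that at every admissible point
  \begin{equation}\label{eq:main}
    \mult_p^VP\le\max_{1\le r\le n}\mult_pZ_r,
  \end{equation}
  and $\deg Z_r\le r\prod_{i=0}^{r-1}(d+i(\delta-1))$. In particular,
  \begin{equation}\label{eq:one-point}
    \mult_p^VP\le n\prod_{i=0}^{n-1}(d+i(\delta-1)).
  \end{equation}
\end{Cor}

\begin{Cor}\label{cor:torus}
  Let $M=(\C^*)^n$. There are effective cycles $Z_r$ of codimension
  $r=1,\dots,n$ such that~\eqref{eq:main} holds at every admissible
  point, and
  \[
    \deg Z_r\le r\cdot n!\,W_{n-r}(\Delta(P)+(r-1)\Delta(V)).
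  \]
  In particular,
  $\mult_p^VP\le n\cdot n!\vol(\Delta(P)+(n-1)\Delta(V)+\Delta_x)$.
\end{Cor}

Since $\mult_pZ\le\degf_Z(p)$, the cycles $\mc^k=Z_{n-k}$
satisfy~\eqref{eq:bin} and~\eqref{eq:bin-deg}. No lower bound on the
size of $P$ is needed. These cycles differ from the polar cycles used
in~\cite{morse}; we check in~\secref{sec:compare} that they also obey
the finer degree bounds given there.

The cycles are easy to describe. Put $f_i=V^iP$ and
$u_i=f_{i-1}f_{i+1}/f_i^2$. Then $Z_r$ is the divisor of $P$ on the
closure of a general level set of $(u_1,\dots,u_{r-1})$. For example,
take $V=\partial/\partial t$ and $P=t^\mu+z$ in the plane, with
$\mu\ge2$. The level curves of $u_1$ are $z=\mathrm{const}\cdot t^\mu$,
and on a general one $P$ has a zero of order $\mu$.

To treat an arbitrary point $p$ of multiplicity $\mu$, we blow it up,
giving weight $1$ to the coordinates and weight $\mu-i$ to $f_i$. A
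multiple of $V$ is tangent to the exceptional divisor, and
differentiating $u_i$ produces $u_{i+1}$. Hence on a component of this
divisor, as soon as one $u_r$ depends algebraically on the earlier
ratios, so do all the later ones. This yields curves through $p$ on
which $u_1,\dots,u_{r-1}$ take generic constant values and $P$ vanishes
to order at least $\mu$.

Several ingredients are borrowed. The formulation by cycles and Newton
polytopes is Binyamini's~\cite{morse,pfaff}, as is the use of
semicontinuity to make a generic choice work at all points. Our weights
are those of the coefficient ideal in resolution of singularities;
see~\cite{abtw} for weighted blow-ups adapted to foliations. We also
use two classical facts of differential algebra~\cite{ritt,seidenberg},
and include their proofs: minimal primes over a differential ideal are
differential, and an algebraic dependence among successive derivatives
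propagates to all higher ones.

\subsection{Contents of the paper}

Standard facts are collected in~\secref{sec:prelim}. The blow-up is
studied in~\secref{sec:blowup}. In~\secref{sec:estimates} we define the
cycles, prove the estimate, bound the degrees and compare the result
with~\cite{morse}.

\section{General preliminaries}\label{sec:prelim}

Throughout, \emph{generic} means outside a proper Zariski closed
subset.

\subsection{Cycles and their multiplicities}

Proper intersections of effective cycles in $M$ are effective, and the
intersection product is commutative and associative~\cite{fulton}. If
$\Gamma$ is a curve and $f\in R$ does not vanish identically on any of
its components, then the intersection number $i(p;\Gamma\cdot\dv f)$ is
the sum of the orders of $f$ on the branches of $\Gamma$ at $p$.

Let $Z$ be an effective $k$-cycle. Its degree is the degree of
$Z\cdot L$ for a generic affine subspace $L$ of codimension $k$. Its
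multiplicity $\mult_pZ$ is the least value of $i(p;Z\cdot L)$ over the
affine subspaces $L\ni p$ of codimension $k$ that meet $Z$ properly at
$p$. This value is attained for generic $L\ni p$. The function
$p\mapsto\mult_pZ$ is upper semicontinuous in the Euclidean topology,
and $\mult_pZ\le\degf_Z(p)\le\deg Z$; see~\cite[Chapter 2]{chirka}.

\subsection{Newton polytopes and the BKK theorem}\label{sec:bkk}

The Newton polytope $\Delta(f)$ is the convex hull of the exponents
occurring in $f$. Let $\Delta(V)$ be the convex hull of the polytopes
$\Delta(Q_j/x_j)$, so that $\Delta(Vf)\subset\Delta(f)+\Delta(V)$. Put
$\Delta_x=\Delta(1+x_1+\dots+x_n)$.

We write $\mv{K_1\cdots K_n}$ for the mixed volume of polytopes in
$\R^n$, normalized by $\mv{K^n}=n!\vol K$. It is symmetric,
nonnegative, monotone, translation invariant, and multilinear with
respect to Minkowski addition. The quermassintegrals are defined by
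$n!\,W_k(K)=\mv{K^{n-k}\Delta_x^k}$.

\begin{Thm*}[Bernstein--Kushnirenko--Khovanskii, \cite{bernstein}]
  If $g_1,\dots,g_n$ are Laurent polynomials and $K_j\supset\Delta(g_j)$
  are lattice polytopes, then the system $g_1=\dots=g_n=0$ has at most
  $\mv{K_1\cdots K_n}$ isolated solutions in $(\C^*)^n$.
\end{Thm*}

\section{A weighted blow-up and multiplicities}\label{sec:blowup}

\subsection{Ratios of derivatives}

Put $f_i=V^iP$. Along a trajectory $f_i$ is the $i$-th time derivative
of $P$, so $\mult_p^VP$ is the least $i$ with $f_i(p)\ne0$. Whenever
the denominators are not identically zero, set
\begin{equation}
  u_i=\frac{f_{i-1}f_{i+1}}{f_i^2}\quad(i\ge1),\qquad
  \partial=\frac{f_0}{f_1}\,V .
\end{equation}
If $f_{i+1}\not\equiv0$, then
\begin{equation}\label{eq:recursion}
  \partial u_i=u_1\cdots u_i\,(1-2u_i+u_iu_{i+1}).
\end{equation}
Indeed, with $\rho_i=f_i/f_{i-1}$ we have $u_i=\rho_{i+1}/\rho_i$ and
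\[
  Vu_i/u_i=\rho_i-2\rho_{i+1}+\rho_{i+2}=\rho_i(1-2u_i+u_iu_{i+1}),
\]
while $\rho_i/\rho_1=u_1\cdots u_{i-1}$.

\subsection{The exceptional divisor}

Fix an admissible point $p$ with $\mu:=\mult_p^VP\ge1$, and let
$\fm\subset R$ be its maximal ideal. Let $t$ be the linear part of
$f_{\mu-1}$ at $p$, that is, the affine function with
$f_{\mu-1}-t\in\fm^2$. Then $(Vt)(p)=f_\mu(p)\ne0$, so we can complete
$t$ to affine coordinates $t,z_2,\dots,z_n$ centered at $p$. Define
\begin{equation}
  \xi_j=\frac{z_j}{t},\qquad y_i=\frac{f_i}{t^{\mu-i}},\qquad
  B=R[\xi_2,\dots,\xi_n,y_0,\dots,y_\mu]\subset R[1/t].
\end{equation}
Then $X=\spec B$ is an irreducible variety of dimension $n$. The
projection $\pi\colon X\to M$ is an isomorphism over $\{t\ne0\}$. Since
$\fm\subset tB$, it maps $\{t=0\}\subset X$ into $\{p\}$.

On the trajectory through $p$ the function $t$ has a simple zero and
$f_i$ has a zero of order $\mu-i$. Thus every element of $B$ is
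holomorphic on this trajectory near $p$, and $t$ is not a unit of $B$.
By Krull's theorem, $\{t=0\}\subset X$ is nonempty of pure dimension
$n-1$. Fix any one of its irreducible components $E$, and let
$\fq\subset B$ be the ideal of $E$.

\begin{Lem}\label{lem:invariant}
  The derivation $D=tV$ preserves $B$ and $\fq$. None of
  $y_0,\dots,y_\mu$ vanishes identically on $E$, and $y_{\mu-1},y_\mu$
  are constant on $E$.
\end{Lem}

\begin{proof}
  We have $DR\subset R$, $Dt=t\,Vt$, and
  \begin{equation}\label{eq:D}
    D\xi_j=Vz_j-\xi_j\,Vt,\qquad
    Dy_i=y_{i+1}-(\mu-i)\,y_i\,Vt\quad(i<\mu).
  \end{equation}
  So $D$ preserves $B$ and $tB$. Let $g\in\fq$. As $\fq$ is a minimal
  prime over $tB$, we have $hg^N\in tB$ for some $h\in B\setminus\fq$
  and $N\ge1$. Therefore $D^N(hg^N)\in tB\subset\fq$. By the Leibniz
  rule this element equals $N!\,h\,(Dg)^N$ modulo $g$, and hence
  $Dg\in\fq$.

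  On $E$ we have $y_\mu=f_\mu(p)\ne0$. We also have $y_{\mu-1}=1$
  there, because $f_{\mu-1}-t\in\fm^2\subset t^2B$. Finally, if some
  $y_i$ were in $\fq$, then~\eqref{eq:D} would put
  $y_{i+1},\dots,y_\mu$ in $\fq$, which is impossible.
\end{proof}

Since
\[
  u_i=\frac{y_{i-1}y_{i+1}}{y_i^2}\quad(1\le i<\mu),\qquad
  u_\mu=t\,\frac{y_{\mu-1}f_{\mu+1}}{y_\mu^2},\qquad
  \partial=\frac{y_0}{y_1}\,D,
\]
the lemma shows that $u_1,\dots,u_{\mu-1}$ restrict to nonzero elements
of the function field $\C(E)$, that $u_\mu$ restricts to zero, and that
$\partial$ induces a derivation of $\C(E)$. In
particular~\eqref{eq:recursion} holds in $\C(E)$ for $1\le i<\mu$.

\begin{Lem}\label{lem:basis}
  There is $r$ with $1\le r\le\min(n,\mu)$ such that
  $u_1,\dots,u_{r-1}$ are algebraically independent in $\C(E)$, and
  $\C(E)$ is algebraic over $\C(u_1,\dots,u_{r-1},\xi_2,\dots,\xi_n)$.
\end{Lem}

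\begin{proof}
  We work in $\C(E)$. Let $r$ be the least index for which $u_r$ is
  algebraic over $F_0=\C(u_1,\dots,u_{r-1})$. Then $r\le\mu$ because
  $u_\mu=0$. The elements $u_1,\dots,u_{r-1}$ are independent, so
  $r-1\le\dim E=n-1$.

  Let $F$ be the algebraic closure of $F_0$ in $\C(E)$.
  By~\eqref{eq:recursion} we have $\partial F_0\subset F$.
  Differentiating the minimal polynomial of an element of $F$ then
  gives $\partial F\subset F$. For $i<\mu$ the coefficient of $u_{i+1}$
  in~\eqref{eq:recursion} is nonzero, so we can solve for $u_{i+1}$. By
  induction, $u_1,\dots,u_\mu\in F$.

  The constants $y_\mu,y_{\mu-1}$ lie in $F$, and
  $y_{i-1}=u_iy_i^2/y_{i+1}$ for $1\le i<\mu$. By descending induction
  all the $y_i$ lie in $F$. Elements of $R$ are constant on $E$, so
  $\C(E)$ is generated by the $y_i$ and the $\xi_j$. Thus
  $\C(E)=F(\xi_2,\dots,\xi_n)$.
\end{proof}

\section{Multiplicity estimates}\label{sec:estimates}

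\subsection{The multiplicity cycles}

\begin{Def}
  Let $c\in(\C^*)^{n-1}$ be generic and $1\le r\le n$. Put
  $U_r=\{f_0\cdots f_r\ne0\}\subset M$, and let $C_r$ be the Zariski
  closure in $M$ of
  \[
    \{x\in U_r:\ u_1(x)=c_1,\ \dots,\ u_{r-1}(x)=c_{r-1}\},
  \]
  with its reduced structure. We define $Z_r=C_r\cdot\dv P$. (If $C_r$
  is empty then $Z_r=0$.)
\end{Def}

By the theorem on the dimension of fibers, for generic $c$ the set
$C_r$ is empty or of pure codimension $r-1$, and none of its components
lies in $\{x_1\cdots x_n=0\}$. By construction none lies in
$\{P=0\}$. So $Z_r$ is an effective cycle of codimension $r$.

\begin{Thm}\label{thm:point}
  Let $p$ be an admissible point. Then~\eqref{eq:main} holds at $p$ for
  generic $c$.
\end{Thm}

\begin{proof}
  We may assume $\mu=\mult_p^VP\ge1$. Use the notation
  of~\secref{sec:blowup}, take $r$ from Lemma~\ref{lem:basis}, and put
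  $k=n-r$, $u=(u_1,\dots,u_{r-1})$ and $\xi=(\xi_2,\dots,\xi_n)$.

  By Lemmas~\ref{lem:invariant} and~\ref{lem:basis} there is a dense
  Zariski open set $E'\subset E$ on which $y_0\cdots y_\mu$ has no
  zeros and the map $(u,\xi)$ has finite fibers. We take $E'$ disjoint
  from the other components of $\{t=0\}$. The map
  $u\colon E'\to\C^{r-1}$ is dominant, so for generic $c$ its fiber
  $E_c$ over $(c_1,\dots,c_{r-1})$ is nonempty of dimension $k$. As
  $\xi$ has finite fibers on $E_c$, the constructible set $\xi(E_c)$
  also has dimension $k$.

  With $c$ fixed, let $L$ be a generic affine subspace of codimension
  $k$ through $p$. Dividing its equations by $t$ gives $k$ generic
  affine equations $\lambda_j(\xi)=0$. They cut out a finite nonempty
  subset of $E_c$; let $e$ be one of its points. Near $e$, the $n-1$
  equations
  \[
    u_i=c_i\quad(1\le i<r),\qquad\lambda_j(\xi)=0\quad(1\le j\le k)
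  \]
  are regular on $X$. They therefore define a set of dimension at least
  one at $e$, and near $e$ this set meets $\{t=0\}$ only in $e$. Choose
  an irreducible curve germ through $e$ in this set.

  Since $\pi$ is an isomorphism over $\{t\ne0\}$, it maps this germ
  bijectively onto a branch $\beta$ at $p$. Away from $p$ the branch
  lies in $U_r$, because $f_i=t^{\mu-i}y_i$ for $i\le r\le\mu$. Hence
  $\beta\subset C_r\cap L$. Moreover $P=t^\mu y_0$, where $t(e)=0$ and
  $y_0$ is regular at $e$. So $\ord_\beta P\ge\mu$. Since $L$ is
  generic, it meets $Z_r$ and $C_r$ properly at $p$, and
  \[
    \mult_pZ_r=i(p;Z_r\cdot L)=i\big(p;(C_r\cdot L)\cdot\dv P\big)
    \ge\ord_\beta P\ge\mu.\qedhere
  \]
\end{proof}

One choice of $c$ serves all points at once.

\begin{Thm}\label{thm:uniform}
  For all $c$ outside a countable union of proper Zariski closed sets,
  the inequality~\eqref{eq:main} holds at every admissible point.
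\end{Thm}

\begin{proof}
  Let $S_\mu$ be the set of admissible points with $\mult_p^VP=\mu$,
  and choose a countable subset of $S_\mu$ which is dense in the
  Euclidean topology. Take $c$ so that Theorem~\ref{thm:point} applies
  at all the chosen points, for all $\mu$. The set
  $\{p:\max_r\mult_pZ_r\ge\mu\}$ is closed and contains a dense subset
  of $S_\mu$, so it contains $S_\mu$.
\end{proof}

It remains to bound the degrees.

\begin{Prop}\label{prop:degree}
  Let $\Delta,\Delta'$ be lattice polytopes such that
  $\Delta(f_i)\subset\Delta_i:=\Delta+i\Delta'$ for all $i\ge0$. If
  $M=\C^n$, assume also that $0\in\Delta$. Then for generic $c$,
  \begin{equation}\label{eq:degree}
    \deg Z_r\le r\mv{\Delta_0\Delta_1\cdots\Delta_{r-1}\Delta_x^{n-r}}.
  \end{equation}
\end{Prop}

\begin{proof}
  We may assume that $C_r$ is nonempty. Choose a lattice point
  $\alpha\in\Delta$, with $\alpha=0$ if $M=\C^n$, so that $x^\alpha$ is
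  a unit of $R$. Let $L$ be a generic affine subspace of codimension
  $n-r$. By Bertini's theorem $\Gamma=C_r\cdot L$ is a reduced curve,
  with only finitely many points outside $U_r\cap(\C^*)^n$.

  The degree of $Z_r$ is the number of zeros of $P/x^\alpha$ on the
  normalization of $\Gamma$, counted with multiplicity. For small
  $\e\ne0$, a zero of order $m$ splits into $m$ distinct points where
  $P/x^\alpha=\e$. This gives $\deg Z_r$ distinct points of
  $U_r\cap(\C^*)^n$ which are isolated solutions of
  \begin{equation}\label{eq:system}
    P=\e x^\alpha,\qquad f_{i-1}f_{i+1}=c_if_i^2\quad(1\le i<r),
    \qquad x\in L.
  \end{equation}
  As $\Delta_{i-1}+\Delta_{i+1}=2\Delta_i$, the BKK theorem now
  gives~\eqref{eq:degree} with $2^{r-1}$ in place of the factor $r$.
  This already suffices for~\eqref{eq:bin-deg}.

  To obtain the factor $r$, introduce a new unknown $\sigma\in\C^*$.
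  Over $U_r$ the middle equations of~\eqref{eq:system} are equivalent
  to
  \[
    f_i=c_1\cdots c_{i-1}\,\sigma f_{i-1}\qquad(1\le i\le r),
  \]
  the first of which determines $\sigma$. The $i$-th of these has its
  Newton polytope in $\Delta_{i-1}+\Pi$, where $\Pi\subset\R^{n+1}$ is
  the pyramid with base $\Delta'\times\{0\}$ and apex $(0,1)$. By the
  BKK theorem in dimension $n+1$,
  \begin{equation}\label{eq:pyramid}
    \deg Z_r\le\Big\langle\Delta_0\,\Delta_x^{n-r}
    \prod_{i=0}^{r-1}(\Delta_i+\Pi)\Big\rangle .
  \end{equation}
  For a polytope $K\subset\R^n$, horizontal slicing gives
  \[
    \vol_{n+1}(K+\lambda\Pi)=\int_0^\lambda\vol_n(K+s\Delta')\,ds .
  \]
  Compare the coefficients of $\lambda^j$ and polarize in $K$. For
  $K_i\subset\R^n$ we get
  \[
    \mv{\Pi^jK_1\cdots K_{n+1-j}}=\mv{(\Delta')^{j-1}K_1\cdots K_{n+1-j}}
    \qquad(j\ge1),
  \]
  while for $j=0$ the left side is zero. Thus, calculating with
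  $\Delta,\Delta'$ as formal variables, we may replace the product
  in~\eqref{eq:pyramid} by
  \[
    \frac{\Delta_1\cdots\Delta_r-\Delta_0\cdots\Delta_{r-1}}{\Delta'}
    =r\,\Delta_1\cdots\Delta_{r-1}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:affine} and~\ref{cor:torus}]
  Choose $c$ as in Theorem~\ref{thm:uniform} and
  Proposition~\ref{prop:degree}. For Corollary~\ref{cor:affine} take
  $\Delta=d\Delta_x$ and $\Delta'=(\delta-1)\Delta_x$. For
  Corollary~\ref{cor:torus} take $\Delta=\Delta(P)$ and
  $\Delta'=\Delta(V)$, and note that $\Delta_{r-1}$ contains a
  translate of each $\Delta_i$ with $i<r$. The bounds at one point
  follow from $\mult_pZ_r\le\deg Z_r$ and the monotonicity of mixed
  volumes.
\end{proof}

\subsection{Recovering the estimates of Binyamini}\label{sec:compare}

We have already obtained~\eqref{eq:bin} and~\eqref{eq:bin-deg} with
$\mc^k=Z_{n-k}$. The refinements of these statements in~\cite{morse}
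hold for our cycles as well.

\subsubsection{Intersection numbers}

In~\cite[Theorem 6]{morse}, the term $\degf_{\mc^k}(p)$ is replaced, on
a prescribed finite set of points, by the intersection number of
$\mc^k$ with an affine subspace through $p$ of a fixed generic
direction. Any proper intersection number of this kind is at least
$\mult_p\mc^k$. So~\eqref{eq:main} implies this form of the estimate.

\subsubsection{The finer degree bounds}

With $r=n-k$, the bounds~\eqref{eq:bin-deg} are deduced
in~\cite[Propositions 20 and 21]{morse} from
\begin{equation}\label{eq:fine}
  \deg\mc^k\le\sum_{i=0}^{r-1}\binom n{k+i+1}\,n!\,W_k(\Delta_i+\Delta_x).
\end{equation}
The summand $\Delta_x$ is omitted there when $M=\C^n$ and $\Delta$ is a
convex co-ideal, in which case $0\in\Delta$. Our cycles satisfy the
stronger inequality
\[
  \deg Z_r\le r\mv{\Delta_0\cdots\Delta_{r-1}\Delta_x^k}
  \le\sum_{i=0}^{r-1}n!\,W_k(\Delta_i).
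\]
To see the second step, expand both sides in the nonnegative numbers
$\mv{\Delta^{r-j}(\Delta')^j\Delta_x^k}$. For $j=0$ both coefficients
equal $r$. For $j\ge1$, let $I$ run over the $j$-element subsets of
$\{0,\dots,r-1\}$. The inequality of arithmetic and geometric means
compares the two coefficients:
\[
  r\sum_I\prod_{i\in I}i\le\frac rj\sum_I\sum_{i\in I}i^j
  =\binom rj\sum_{i=0}^{r-1}i^j .
\]

\subsubsection{Several points}

Let $p_1,\dots,p_\nu\in\C^n$ be distinct admissible points, and let
$a_r$ be the largest number of them on one irreducible component of
$Z_r$. Summing~\eqref{eq:main} gives, as in~\cite[\S5.2.3]{morse}, an
estimate of Nesterenko's type:
\[
  \sum_{j=1}^\nu\mult^V_{p_j}P\le\sum_{r=1}^n a_r\deg Z_r
  \le\sum_{r=1}^n r\,a_r\prod_{i=0}^{r-1}(d+i(\delta-1)).
\]

\subsection{Concluding remarks}

The bound~\eqref{eq:one-point} is attained for $d=\delta=1$ in every
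dimension. Indeed, for $P=x_n$ and
$V=\partial_{x_1}+x_1\partial_{x_2}+\dots+x_{n-1}\partial_{x_n}$ the
multiplicity at the origin is $n$. It need not be the best bound for
other values of the parameters. For $n=3$ and fixed $\delta$ its leading
term is $3d^3$, whereas the special estimates of~\cite{gjr}
and~\cite[\S5.2.2]{morse} have leading term $2d^3$. Our argument also
says nothing about the polar varieties and the Betti numbers of Milnor
fibers, which~\cite{morse} estimates on the way to the theorem.

\end{document}
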